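\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Nodes of Maximally Inflected Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A real rational plane curve of degree $d$ is maximally inflected if its $3(d-2)$ flexes are all real. Its nodes are solitary points, real crossings, or non-real. Kharlamov and Sottile showed that at least $d-2$ nodes are solitary, and they constructed two extremal families. We prove that their inequality is the only restriction on the numbers of nodes of the three kinds, in every degree. The curves are glued from explicit blocks, and their real nodes are read off from a word in these blocks.
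\end{abstract}

\section{Introduction}

A rational plane curve of degree $d$ is given by three polynomials in one variable, and its flexes are the roots of their Wronskian. Finding the curves with prescribed flexes is a Schubert problem in the Grassmannian ${\rm Gr}(3,d+1)$. By the theorem of Mukhin, Tarasov and Varchenko \cite{MTV}, all solutions are real when the flexes are real. The resulting curves are called \emph{maximally inflected}. Schubert calculus counts them, but it does not say what they look like.

Kharlamov and Sottile \cite{KS} began the topological study of these curves, which they proposed as the rational analogues of the M-curves in Hilbert's 16th problem. A survey appears in \cite{Frontiers}. The first invariants come from the singular points. In this article, a maximally inflected curve has $3(d-2)$ distinct real flexes, and its only singularities are $\binom{d-1}{2}$ ordinary nodes. These come in three kinds:
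\begin{itemize}
\item $\delta$ \emph{solitary points}, where two complex conjugate branches meet;
\item $\eta$ \emph{crossings}, where two real branches meet;
\item $c$ pairs of complex conjugate \emph{non-real nodes}.
\end{itemize}
We call $(\delta,\eta,c)$ the \emph{type} of the curve. Using the formulas of Pl\"ucker and Klein \cite{Klein}, Kharlamov and Sottile \cite[Section 3]{KS} proved that
\begin{equation}\label{eq:KS}
\delta+\eta+2c\,=\,\binom{d-1}{2}\qquad\text{and}\qquad \delta\,\geq\, d-2 .
\end{equation}
They constructed the types $\bigl(\binom{d-1}{2},0,0\bigr)$ and $\bigl(d-2,\binom{d-2}{2},0\bigr)$ in every degree, classified quartics, and obtained partial results for quintics. This left the question which other solutions of \eqref{eq:KS} are types of curves. Here is the answer.

\begin{theorem}\label{thm:main}
Let $d\geq 3$. A triple $(\delta,\eta,c)$ of nonnegative integers is the type of a maximally inflected curve of degree $d$ if and only if it satisfies \eqref{eq:KS}.
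\end{theorem}

Thus there are $\bigl\lfloor \frac14\bigl(\binom{d-2}{2}+2\bigr)^2\bigr\rfloor$ types in degree $d$. They include a third extreme case, in which the curve has no crossings and only $d-2$ or $d-1$ of its nodes are real. The theorem concerns curves without cusps. We do not settle the analogous problem for cuspidal curves, which is also studied in \cite{KS}.

Our proof builds on two known techniques. The first is to place the flexes at widely separated scales. This was used in real Schubert calculus by Sottile \cite{Sot99}, Eremenko and Gabrielov \cite{EG}, and Purbhoo \cite{Purbhoo}. The second is the tropical count of real nodes along vertices and edges, due to Mikhalkin \cite{Mik} and Shustin \cite{Shu}. A relation between solitary points and the signs of the Wronski map was suggested by Brazelton \cite{Bra}. Our new ingredient is a supply of blocks that carry two or three flexes at a single scale, and whose nodes are almost all non-real. The construction rests on the following dictionary.

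\begin{center}
\begin{tabular}{c c}
\hline
\emph{Feature of a word} & \emph{Feature of the curve}\\
\hline
Block & Flexes and nodes at one scale\\
State $(p,q)$ & $\gcd(p,q)-1$ nodes between two scales\\
Inversion & Crossing of branches from two scales\\
\hline
\end{tabular}
\end{center}

The article is organized as follows. Section~\ref{sec:pairs} translates nodes into pairs of parameter values. In Section~\ref{sec:blocks} we introduce the blocks and find their real pairs. Section~\ref{sec:gluing} contains the gluing formula (Theorem~\ref{thm:glue}). In Section~\ref{sec:words} we write down a word for each type, and this proves Theorem~\ref{thm:main}. Section~\ref{sec:future} lists some open problems.

\section{From Nodes to Pairs}\label{sec:pairs}

Let $f=(f_1,f_2,f_3)$ be a triple of real polynomials of degree at most $d$. Its Wronskian is regarded as a binary form of degree $3(d-2)$. It vanishes to order at least two at any base point of $f$, and at any point where $f$ is not an immersion. Hence, if the Wronskian has only simple roots, then $f:\PP^1\to\PP^2$ is an immersion.

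A \emph{pair} of a map $f$ to $\PP^2$ is a set $\{s,t\}$ with $s\neq t$ and $f(s)=f(t)$. It is \emph{transversal} if the two tangent lines differ. Equivalently, $(s,t)$ is a simple solution of the two local equations $f(s)=f(t)$. A pair is \emph{real} if it is invariant under complex conjugation. In that case it is either a \emph{crossing}, with $s$ and $t$ real, or it is \emph{solitary}, with $s=\bar t$.

We shall use the following principle repeatedly. Suppose that a sequence of real holomorphic maps converges locally uniformly to an immersion $\varphi$ on an open set $U\subseteq \PP^1$ that is invariant under conjugation.
\begin{enumerate}
\item[(P1)] If pairs of these maps converge in $U\times U$, then the limit is a pair of $\varphi$. Real pairs converge to real pairs of the same kind.
\item[(P2)] Near a transversal pair of $\varphi$, the maps eventually have exactly one pair, and it is transversal. If the pair of $\varphi$ is real, then the nearby pair is real of the same kind.
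\end{enumerate}
The first statement holds because maps close to an immersion are injective on discs of a fixed small size. The second is the implicit function theorem, with reality following from uniqueness.

\begin{proposition}\label{prop:perturb}
Suppose that the Wronskian of $f$ has $3(d-2)$ distinct real roots, and that the real pairs of $f$ are transversal. If $\delta$ of them are solitary and $\eta$ are crossings, then there is a maximally inflected curve of degree $d$ with $\delta$ solitary points and $\eta$ crossings.
\end{proposition}

\begin{proof}
The condition on the Wronskian is open. By (P1) and (P2) with $U=\PP^1$, the two numbers are the same for all real triples near $f$. The triples that parametrize a nodal curve of degree $d$ form a Zariski open set, which is non-empty by generic projection of the rational normal curve \cite[Section IV.3]{Har}. So we can take a nearby real triple in that set. Its real pairs are in bijection with its real nodes.
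\end{proof}

It therefore suffices to keep track of real pairs. The number $c$ is determined by \eqref{eq:KS}.

\section{Blocks}\label{sec:blocks}

A \emph{state} is a pair of integers $(p,q)$ with $0<p<q$. Its \emph{weight} is $\gcd(p,q)$. Consider a triple
$$\varphi\,=\,\bigl(\,g_1(t),\ t^p g_2(t),\ t^q g_3(t)\,\bigr),$$
where $g_i$ is a real polynomial of degree $n_i$ with $g_i(0)\neq 0$. Assume that
$$(p',q')\,=\,(p+n_2-n_1,\ q+n_3-n_1)$$
is again a state. The three entries of $\varphi$ have distinct orders at $0$ and distinct degrees. Hence their Wronskian equals $t^{p+q-3}w(t)$, where $w(0)\neq 0$ and $\deg w=n_1+n_2+n_3$. We say that $\varphi$ is a \emph{block} from $(p,q)$ to $(p',q')$ if
\begin{itemize}
\item the product $g_1g_2g_3$ has simple roots,
\item the roots of $w$ are real and simple, and
\item the immersion $\varphi:\CC^*\to\PP^2$ has finitely many real pairs, all of them transversal.
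\end{itemize}
We write $\delta(\varphi)$ and $\eta(\varphi)$ for the numbers of solitary pairs and crossings of $\varphi$ on $\CC^*$.

The simplest blocks are the three \emph{letters}. Here one $g_i$ equals $1-t$ and the other two equal $1$. We define a number $n$ for each letter by the following table.
\begin{center}
\begin{tabular}{c c c c}
\hline
Letter & $(g_1,g_2,g_3)$ & $(p',q')$ & $n$\\
\hline
$A$ & $(1-t,\,1,\,1)$ & $(p-1,q-1)$ & $q-p$\\
$B$ & $(1,\,1-t,\,1)$ & $(p+1,q)$ & $q$\\
$C$ & $(1,\,1,\,1-t)$ & $(p,q+1)$ & $p$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:letter}
A letter from a state of weight $g$ to a state of weight $g'$ is a block, with $\delta=\frac12(n+1-g-g')$ and $\eta=0$.
\end{lemma}

\begin{proof}
The polynomial $w$ is linear, so its root is real. Dividing by one of the two monomial entries, we write the letter as $t\mapsto\bigl(t^n,\,t^r(1-t)\bigr)$ for some integer $r$. Then $g=\gcd(n,r)$ and $g'=\gcd(n,r+1)$. A pair has the form $\{t,\zeta t\}$, where $\zeta^n=1$, $\zeta\neq 1$ and
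$$(1-\zeta^{r+1})\,t\,=\,1-\zeta^r .$$
This has a solution $t\in\CC^*$ precisely when $\zeta^r\neq1$ and $\zeta^{r+1}\neq 1$. There are $n+1-g-g'$ such roots of unity $\zeta$. The solution is simple, and it satisfies $\bar t=\zeta t$. So it gives a transversal solitary pair. Each pair is counted twice.
\end{proof}

\begin{example}[Non-real roots]\label{ex:D}
Let $D=(1+3t+3t^2,\ t^3,\ t^4)$. Its Wronskian is $6t^4(t+1)(t+2)$. It has no pairs on $\CC^*$, because the ratio of the last two entries is $t$. Hence $D$ is a block from $(3,4)$ to $(1,2)$ with $\delta=\eta=0$. Its flexes are real, although the roots of $g_1$ are not.
\end{example}

We next construct blocks with many non-real pairs. They arise by smoothing a cusp. Set $e(p)=1$ if $p$ is even and $e(p)=0$ if $p$ is odd.

\begin{proposition}\label{prop:KZ}
The following blocks exist. Both have $g_1=1$.
\begin{enumerate}
\item[(a)] For $p\geq 1$, a block $K_p$ from $(p,p+1)$ to $(p+1,p+2)$ with $\delta=1$ and $\eta=e(p)$. Its polynomial $g_3$ is linear.
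\item[(b)] For $p\geq 2$, a block $Z_p$ from $(p,2p-1)$ to $(p+1,2p+1)$ with $\delta=1$ and $\eta=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P=t^{p-1}(t-1)$. In case (a) we set $R=t$ and $q=p+1$. In case (b) we set $R=P$ and $q=2p-1$. Define
$$x(t)\,=\,\int_0^t P\,du\,=\,t^p\Bigl(\frac{t}{p+1}-\frac1p\Bigr)\qquad\text{and}\qquad y_0(t)\,=\,\int_0^t PR\,du .$$
We claim that $(1,\,x,\,y_0+\lambda t^q)$ is the desired block for small $\lambda>0$. The only root of $x$ in $\CC^*$ is $\frac{p+1}{p}$. In case (a), the only root of $y_0$ in $\CC^*$ is $\frac{p+2}{p+1}$. In case (b), $y_0$ has two non-real roots. Hence $g_1g_2g_3$ has simple roots.

For $\lambda=0$ the Wronskian is $P^2R'$. Its roots in $\CC^*$ are a double root at $1$ and, in case (b), a simple root at $\frac{p-1}{p}$. Note that $R'(1)=1$. Near $t=1$ the perturbed Wronskian is
$$(t-1)^2-\lambda q+O\bigl(\lambda(t-1)\bigr)+O\bigl((t-1)^3\bigr).$$
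So the double root splits into two simple real roots.

We now find the real pairs of the cuspidal curve $(x,y_0)$, starting with solitary pairs. Let $\Gamma=\{t:\Im t>0,\ x(t)\in\RR\}$. All roots of $x$ and of $x'$ are real. Therefore $\Gamma$ is a union of smooth arcs, and along each arc $x$ is nonzero and strictly monotone. Given $t\in\Gamma$, we follow its arc in the direction of decreasing $|x|$. This path is bounded, and it ends at a real point $t_0$. Since $dy_0=R\,dx$, we obtain
\begin{equation}\label{eq:arc}
\Im y_0(t)\,=\,\int_{t_0}^t \Im(R)\,dx .
\end{equation}
The function $\Im R$ has no zeros on $\Gamma$. This is clear in case (a). In case (b) we have $R=x\cdot(x'/x)$. Here $x$ is real and nonzero on $\Gamma$, while $x'/x$ has negative imaginary part on the upper half plane because $x$ is real-rooted. Hence \eqref{eq:arc} is nonzero, and there are no solitary pairs.

In case (b) there are no crossings either, since $y_0'=P^2$ makes $y_0$ injective on $\RR$. In case (a), let $s<t$ be real with $x(s)=x(t)=h$. Integration by parts gives
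\begin{equation}\label{eq:area}
y_0(s)-y_0(t)\,=\,\int_s^t\bigl(x(u)-h\bigr)\,du .
\end{equation}
This can vanish only if $x-h$ changes sign between $s$ and $t$. That forces $p$ to be even, $h$ to lie strictly between the critical values $x(1)$ and $x(0)=0$, and $s,t$ to be the outer two of the three real roots of $x-h$. As a function of $h$, the integral \eqref{eq:area} then has derivative $s-t<0$. It is positive at $h=x(1)$ and negative at $h=0$. So there is exactly one crossing when $p$ is even. It is transversal, because the two slopes are $s$ and $t$.

It remains to let $\lambda\to0$ and to look for pairs that approach $0$, $\infty$, or the cusp. If one point of a pair tends to $0$ or to $\infty$, then so does the other, and their ratio tends to the unit circle. After rescaling the parameter and the two coordinates, the curve converges on $\CC^*$ to a monomial curve $(z^a,z^b)$. Here $(a,b)$ is the initial or the final state. Both have weight one, so this monomial curve is injective, and (P1) rules out such pairs. Near $t=1$ we choose a real local coordinate $v$, increasing with $t$, such that $x=x(1)+v^2$. Pairs near the cusp have the form $\{v,-v\}$. For $y=y_0+\lambda t^q$ we have
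$$\frac{y(v)-y(-v)}{v}\,=\,c_1\lambda+c_2v^2+O(\lambda v^2)+O(v^4)\qquad\text{with}\ \ c_1,c_2>0 .$$
This has one solution $v^2$ near $0$, which is simple and negative. It gives one transversal solitary pair. Any other limit of real pairs is a real pair of $(x,y_0)$. We conclude by (P2).
\end{proof}

Blocks can be reflected. Given a block $\varphi$ from $(p,q)$ to $(p',q')$, we replace $t$ by $1/t$, reverse the order of the three entries, and clear denominators. The result is a block $\varphi^*$ from $(q'-p',q')$ to $(q-p,q)$, with the same numbers $\delta$ and $\eta$. The roles of $g_1$ and $g_3$ are exchanged. In particular, $Z_p^*$ goes from $(p,2p+1)$ to $(p-1,2p-1)$, and $K_1^*$ goes from $(1,3)$ to $(1,2)$. Both have $g_3=1$.

\section{Gluing}\label{sec:gluing}

A \emph{word} is a sequence of blocks $\varphi^{(1)}\varphi^{(2)}\cdots\varphi^{(N)}$ in which each block starts at the state where the previous one ends. We require that the word starts and ends at $(1,2)$, and that every state of weight $g\geq2$ lies between two letters. Each such state is marked, in an arbitrary manner, as either \emph{straight} or \emph{twisted}.

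Write $g_i^{(j)}$ for the polynomials of the $j$th block and $n_{ij}$ for their degrees. Since the word returns to $(1,2)$, the sum $m=\sum_j n_{ij}$ does not depend on $i$. We call it the \emph{size} of the word. An \emph{inversion} consists of a real root of $g_1^{(j)}$ and a real root of $g_3^{(j')}$, where $j<j'$. For a word $\omega$ we set
\begin{equation}\label{eq:count}
\begin{aligned}
\delta(\omega)&\,=\,\sum_{j}\delta(\varphi^{(j)})\ +\sum_{\text{straight states}}(g-1),\\
\eta(\omega)&\,=\,\sum_{j}\eta(\varphi^{(j)})\ +\ \#\{\text{twisted states of even weight}\}\ +\ \#\{\text{inversions}\}.
\end{aligned}
\end{equation}

\begin{example}[$d=4$]
The word $CBACBA$ visits the states $(1,2),(1,3),(2,3)$ twice. By Lemma~\ref{lem:letter}, each $B$ contributes one solitary pair. There is one inversion, so $(\delta,\eta)=(2,1)$. The word $CCBBAA$ passes through the state $(2,4)$ and has no inversions. It gives $(\delta,\eta)=(3,0)$ if that state is straight, and $(2,1)$ if it is twisted. These are the two types of quartics found in \cite{KS}.
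\end{example}

\begin{theorem}\label{thm:glue}
For every word $\omega$ of size $m\geq1$, there is a maximally inflected curve of degree $m+2$ with $\delta(\omega)$ solitary points and $\eta(\omega)$ crossings.
\end{theorem}

\begin{proof}
Fix signs $\sigma_1,\ldots,\sigma_N\in\{\pm1\}$, to be specified below. For small $\eps>0$ we set $T_j=\eps^{-j}$ and
\begin{equation}\label{eq:f}
f_i(t)\,=\,t^{\,i-1}\prod_{j=1}^N g_i^{(j)}(\sigma_j t/T_j)\qquad\text{for}\ \ i=1,2,3 .
\end{equation}
These polynomials have degrees $m,\,m+1,\,m+2$. Substitute $t=\sigma_jT_jz$, and divide the three entries by suitable real constants and by a common power of $z$. As $\eps\to0$, the triple $f$ then converges to $\varphi^{(j)}(z)$, locally uniformly on $\CC^*$. Hence the Wronskian of $f$ has $n_{1j}+n_{2j}+n_{3j}$ simple real roots at the scale $T_j$. This accounts for all its $3m$ roots. By Proposition~\ref{prop:perturb}, it suffices to show that the real pairs of $f$ are transversal and are counted by \eqref{eq:count}.

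For small $\eps$, no two of the $f_i$ have a common root in $\CC^*$. Since $f(0)=(1:0:0)$ and $f(\infty)=(0:0:1)$, all pairs lie in $\CC^*$. Consider any sequence of real pairs $\{s,t\}$ with $\eps\to0$ and $|s|\leq|t|$. After passing to a subsequence, we are in one of the three cases below. In each case we identify finitely many possible limits, and we show that each limit is approached by exactly one pair, which is transversal. This will prove the theorem.

\smallskip
\emph{Case 1: $|t/s|\to\infty$.} We write $|f_i(t)|=M_i(|t|)\,u_i(t)$, where
$$M_i(r)\,=\,r^{\,i-1}\prod_{j=1}^N\max(1,\,r/T_j)^{n_{ij}} .$$
The functions $u_i$ are bounded uniformly in $\eps$. Along a subsequence, $u_i(t)$ is either bounded away from zero or tends to zero. In the latter case $\sigma_jt/T_j$ tends to a root of some $g_i^{(j)}$. This can happen for at most one index $i$.

As functions of $\log r$, the logarithms of $M_2/M_1$ and $M_3/M_2$ have slopes $p$ and $q-p$, where $(p,q)$ runs through the states of $\omega$. These slopes are at least $1$. For $i<i'$, the equation $f_i(t)f_{i'}(s)=f_{i'}(t)f_i(s)$ therefore implies
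$$u_i(s)\,u_{i'}(t)\ \leq\ |s/t|\cdot u_i(t)\,u_{i'}(s)\ \longrightarrow\ 0 .$$
If $u_1(s)$ were bounded away from zero, then both $u_2(t)$ and $u_3(t)$ would tend to zero, which is impossible. Hence $u_1(s)\to0$. Likewise $u_3(t)\to0$. So $z=\sigma_js/T_j$ tends to a root of $g_1^{(j)}$, and $z'=\sigma_{j'}t/T_{j'}$ tends to a root of $g_3^{(j')}$, for some $j<j'$. Since $|s|\neq|t|$, our real pair is a crossing. Thus both roots are real, and they form an inversion.

Conversely, fix an inversion. Near it, the equations $(f_1/f_2)(s)=(f_1/f_2)(t)$ and $(f_3/f_2)(t)=(f_3/f_2)(s)$ take the form
$$\frac{\varphi_1^{(j)}(z)}{\varphi_2^{(j)}(z)}\,=\,o(1)\qquad\text{and}\qquad \frac{\varphi_3^{(j')}(z')}{\varphi_2^{(j')}(z')}\,=\,o(1),$$
where the error terms are holomorphic in $(z,z')$ and tend to zero uniformly. The two roots are simple. Hence there is exactly one nearby solution, and it is simple and real. Each inversion thus contributes one crossing.

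\smallskip
\emph{Case 2: $s/T_j$ and $t/T_j$ converge in $\CC^*$ for some $j$.} By (P1) and (P2), the real pairs at the scale $T_j$ correspond to the real pairs of the block $\varphi^{(j)}$. This gives the first sums in \eqref{eq:count}.

\smallskip
\emph{Case 3: $s/t$ converges to some $\zeta\in\CC^*$, and $\theta=T_j/|t|+|t|/T_{j+1}$ tends to zero.} Here $0\leq j\leq N$. The first summand of $\theta$ is omitted for $j=0$, and the second for $j=N$. Let $(p,q)$ be the state after the $j$th block, and let $g$ be its weight. At this scale, the coordinates $x=f_2/f_1$ and $y=f_3/f_1$ are constant multiples of $t^p(1+O(\theta))$ and $t^q(1+O(\theta))$. Applying (P1) to the monomial curve $(z^p,z^q)$, we find that $\zeta^g=1$ and $\zeta\neq1$. So $g\geq2$, and the two adjacent blocks are letters.

Consider the function $\psi=y^p/x^q=f_1^{k_1}f_2^{k_2}f_3^{k_3}$, where $(k_1,k_2,k_3)=(q-p,-q,p)$. The powers of $t$ cancel in $\psi$. Expanding the logarithms of the factors in \eqref{eq:f}, we get
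\begin{equation}\label{eq:psi}
\log\psi(t)\,=\,\text{const}\,+\,\alpha\,\frac{T_j}{t}\,+\,\beta\,\frac{t}{T_{j+1}}\,+\,o(\theta).
\end{equation}
Here $\alpha=-\sigma_jk_i$ and $\beta=-\sigma_{j+1}k_{i'}$, where $i$ and $i'$ are the positions of the factor $1-t$ in the two letters. Both numbers are nonzero. Let $\varsigma$ be the sign of $\alpha\beta$. We choose $\sigma_1,\sigma_2,\ldots$ one after the other so that $\varsigma=+1$ at each straight state and $\varsigma=-1$ at each twisted state.

The equation $\psi(s)=\psi(t)$ and \eqref{eq:psi} imply $\beta t/T_{j+1}-\alpha T_j/s=o(\theta)$. Hence $st$ is asymptotic to $\varsigma L^2$, where $L=(|\alpha/\beta|\,T_jT_{j+1})^{1/2}$. Put $t=Lz$ and $s=Lz'$. When $z'/z$ is close to a $g$th root of unity, the ratio $y(s)/y(t)$ is close to $1$. So $f(s)=f(t)$ is then equivalent to the two equations $x(s)=x(t)$ and $\psi(s)=\psi(t)$. After dividing by constants, these converge to
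$$(z')^p\,=\,z^p\qquad\text{and}\qquad z'+\varsigma/z'\,=\,z+\varsigma/z .$$
The relevant solutions are given by $z'=\zeta z$ and $zz'=\varsigma$, where $\zeta^g=1$ and $\zeta\neq1$. They are simple, so each is the limit of exactly one pair of $f$. They lie on the unit circle and form $g-1$ unordered pairs $\{z,\varsigma\bar z\}$. If $\varsigma=+1$, then all of them are solitary. If $\varsigma=-1$, then the only candidate for a real pair is the crossing $\{1,-1\}$. It occurs precisely when $g$ is even. These are the remaining terms in \eqref{eq:count}.
\end{proof}

\section{Words for All Types}\label{sec:words}

We set $m=d-2$ and $\tau=\delta-m$. In these terms, \eqref{eq:KS} says that $\tau,\eta,c$ are nonnegative and
\begin{equation}\label{eq:tau}
\tau+\eta+2c\,=\,\binom m2 .
\end{equation}
A word $\omega$ of size $m$ \emph{realizes} $(\tau,\eta,c)$ if $\delta(\omega)=m+\tau$ and $\eta(\omega)=\eta$. We shall use three families of words.

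The first family is built from passages from $(p,p+1)$ to $(p+1,p+2)$. We call $p$ the \emph{level} of the passage. One choice is the block $K_p$. Another is $CB$, which passes through the state $(p,p+2)$ of weight $1+e(p)$. We denote it by $H_p$ if that state is straight, and by $H_p'$ if it is twisted. For odd $p$ there is no marking and $H_p=H_p'$. By Lemma~\ref{lem:letter}, the two letters contribute $\frac12(p-1-e(p))$ and $\frac12(p+1-e(p))$ solitary pairs. So the contributions to \eqref{eq:count}, apart from inversions, are
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & H_p & H'_p & K_p\\ \hline
\delta & p & p-e(p) & 1\\
\eta & 0 & e(p) & e(p)
\end{array}
\end{equation}
In each of the three passages, $g_3$ has exactly one root, and that root is real. The letter $A$ leads from $(p+1,p+2)$ back to $(p,p+1)$, and it has no real pairs.

Fix positive integers $p_1,\ldots,p_m$ with $p_1=1$ and $p_{j+1}\leq p_j+1$. Choose a passage of level $p_j$ for each $j$, and insert the required number of letters $A$ between the passages and at the end. We call the result a \emph{staircase}. It has size $m$. Exactly $j-p_j$ letters $A$ precede the $j$th passage, so
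\begin{equation}\label{eq:inv}
\#\{\text{inversions}\}\,=\,\sum_{j=1}^m\,(j-p_j).
\end{equation}

\begin{example}[$d=5$]
All six types of quintics come from staircases:
$$\begin{array}{c l c c l}
(\delta,\eta,c) & \text{word} & \qquad & (\delta,\eta,c) & \text{word}\\ \hline
(6,0,0) & H_1H_2H_3AAA & & (3,3,0) & H_1AH_1AH_1A\\
(5,1,0) & H_1H_2'H_3AAA & & (4,0,1) & H_1H_2K_3AAA\\
(4,2,0) & H_1H_2AH_2'AA & & (3,1,1) & H_1H_2'K_3AAA
\end{array}$$
\end{example}

We need a simple fact about sums. If a list of nonnegative integers contains every integer between $1$ and its maximum, then each integer between $0$ and the sum of the list is the sum of a sublist. Indeed, after sorting, each entry is at most one more than the sum of the earlier entries.

\begin{proposition}\label{prop:stair}
Let $m\geq2$. A solution of \eqref{eq:tau} is realized by a staircase if $\eta\geq\lfloor m/2\rfloor$ or if $c\leq m-3$.
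\end{proposition}

\begin{proof}
Suppose first that $\eta\geq\lfloor m/2\rfloor$. Set $b(p)=\lfloor (p-1)/2\rfloor$, so that $p=1+2b(p)+e(p)$. Write $\tau+2c=2S+r$ with $r\in\{0,1\}$. Then
$$2S\ \leq\ \binom m2-\Bigl\lfloor\frac m2\Bigr\rfloor\ =\ 2\sum_{p=1}^m b(p).$$
Start with the levels $(1,2,\ldots,m)$, and repeatedly subtract one from the last entry that exceeds $2$. This preserves the condition $p_{j+1}\leq p_j+1$. Each step lowers $\sum_jb(p_j)$ by at most one, and that sum eventually reaches zero. We therefore find levels with $p_2=2$ and $\sum_j b(p_j)=S$.

Since $c\leq S$, there is a set $J$ of indices with $\sum_{j\in J}b(p_j)=c$. We may assume $2\notin J$, because $b(2)=0$. Use $K_{p_j}$ for $j\in J$ and $H'_{p_j}$ for $j\notin J$. If $r=1$, then replace the second passage $H_2'$ by $H_2$. By \eqref{eq:table} and \eqref{eq:inv}, this word satisfies
\begin{align*}
\delta(\omega)&\,=\,m+2(S-c)+r\,=\,m+\tau,\\
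\eta(\omega)&\,=\,\sum_{j=1}^m\bigl(j-p_j+e(p_j)\bigr)-r\,=\,\binom m2-2S-r\,=\,\eta .
\end{align*}

Suppose next that $\eta<\lfloor m/2\rfloor$ and $c\leq m-3$. We take $p_j=j$, so there are no inversions. Use $H'_p$ at $\eta$ of the even levels, and $H_p$ at the other even levels. On the odd levels, $b$ takes the values $0,1,\ldots,v$, where $v=\lfloor (m-1)/2\rfloor$. We have $c\leq 2v-1\leq\binom{v+1}{2}$. Hence there is a set of odd levels on which $b$ sums to $c$. Use $K_p$ at these levels, and $H_p$ at the remaining odd levels. Then $\eta(\omega)=\eta$ and $\delta(\omega)=\binom{m+1}{2}-\eta-2c=m+\tau$.
\end{proof}

Every even level of a staircase costs a crossing or an additional solitary point. The second family avoids this cost by moving along the states $(p,2p-1)$.

\begin{proposition}\label{prop:core}
If $m\geq2$ and $\binom m2$ is even, then some word of size $m$ realizes $\tau=\eta=0$.
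\end{proposition}

\begin{proof}
We have $m=2k-2$ or $m=2k-1$ for an odd integer $k\geq3$. The respective words are
\begin{align*}
&K_1\,Z_2\cdots Z_{k-1}\ \,C\,A\ \,Z_{k-1}^*\cdots Z_2^*\,K_1^*,\\
&K_1\,Z_2\cdots Z_{k-1}\ \,C\,C\ \,Z_{k}^*\cdots Z_2^*\,K_1^*.
\end{align*}
The initial blocks lead to the state $(k,2k-1)$. The two letters pass through $(k,2k)$ and end at $(k-1,2k-1)$ or $(k,2k+1)$. The reflected blocks return from there to $(1,2)$.

The only state of weight greater than one is $(k,2k)$. We mark it as twisted. It contributes nothing to \eqref{eq:count}, since $k$ is odd. Both letters have $n=k$ and $\{g,g'\}=\{1,k\}$, so they contribute nothing by Lemma~\ref{lem:letter}. There are no inversions, because all blocks with $g_3\neq1$ precede all blocks with $g_1\neq1$. Each of the other $m$ blocks has $\deg g_2=1$, $\delta=1$ and $\eta=0$. Hence the word has size $m$, with $\delta(\omega)=m$ and $\eta(\omega)=0$.
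\end{proof}

\begin{example}[$d=6$]
The word $K_1Z_2\,CA\,Z_2^*K_1^*$ gives a sextic of type $(4,0,3)$. Its real branch is a simple closed curve with $12$ flexes. The blocks $Z_2$ and $Z_2^*$ and the twisted state $(3,6)$ each account for two non-real nodes.
\end{example}

The third family uses the block $D$ from Example~\ref{ex:D}. It provides the inductive step.

\begin{proposition}\label{prop:prefix}
Let $m\geq2$, and suppose that a word $\omega$ of size $m-2$ realizes $(\tau,\eta,c)$. Then the words $H_1H_2D\,\omega$ and $H_1H_2'D\,\omega$ have size $m$. They realize $(\tau+1,\,\eta,\,c+m-2)$ and $(\tau,\,\eta+1,\,c+m-2)$, respectively.
\end{proposition}

\begin{proof}
Each prefix is a word of size two. By \eqref{eq:table}, it adds $(3,0)$ or $(2,1)$ to $(\delta,\eta)$. Its only block with $g_1\neq1$ is $D$, and there $g_1$ has no real roots. So no new inversions are created. The value of $c$ follows from $\binom m2-\binom{m-2}{2}=1+2(m-2)$.
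\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The necessity of \eqref{eq:KS} is the result of \cite{KS} quoted in the introduction. For sufficiency, Theorem~\ref{thm:glue} reduces us to realizing every nonnegative solution of \eqref{eq:tau} by a word of size $m$. We use induction on $m$. For $m=0$ we take the empty word, and for $m=1$ we take $CBA$.

Let $m\geq2$. If $\tau=\eta=0$, then $\binom m2$ is even, and Proposition~\ref{prop:core} applies. If $c\leq m-3$, then Proposition~\ref{prop:stair} applies. Otherwise we have $\tau+\eta\geq1$ and $c\geq m-2$. Then at least one of the triples
$$(\tau-1,\,\eta,\,c-m+2)\qquad\text{and}\qquad(\tau,\,\eta-1,\,c-m+2)$$
is a nonnegative solution of \eqref{eq:tau} for $m-2$. It is realized by a word, by the induction hypothesis. Proposition~\ref{prop:prefix} now completes the proof.
\end{proof}

\begin{corollary}
Among maximally inflected curves of degree $d\geq3$, the smallest possible number of real singular points is $d-2$ if $d\equiv2,3\pmod 4$, and it is $d-1$ if $d\equiv0,1\pmod4$. In both cases the minimum is attained by a curve without crossings.
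\end{corollary}

\begin{proof}
The number of real singular points is $m+\tau+\eta$. By \eqref{eq:tau}, $\tau+\eta$ has the parity of $\binom m2$. Apply Theorem~\ref{thm:main} with $\eta=0$ and $\tau\in\{0,1\}$.
\end{proof}

\section{Future Directions}\label{sec:future}

Theorem~\ref{thm:main} determines how many nodes of each kind a maximally inflected curve can have. Several finer questions remain open.

\begin{enumerate}
\item \textbf{Cusps.} For curves with $\kappa$ real cusps, the lower bound in \cite{KS} becomes $\delta\geq d-2-\kappa$. The blocks $K_p$ and $Z_p$ come from cuspidal curves, so they are natural tools when $\delta$ is small. We do not know which types occur when both $\kappa$ and $\delta$ are large.

\item \textbf{Prescribed flexes.} The flexes of the curves \eqref{eq:f} lie in widely separated clusters. Which types occur in the fiber of the Wronski map over a given real-rooted polynomial? The case of equally spaced points on the circle $\PP^1(\RR)$ is of particular interest.

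\item \textbf{Isotopy.} The type does not record how the real branch and the solitary points are placed in $\PP^2(\RR)$. For curves without crossings and of even degree, the first question is how many solitary points can lie inside the oval.

\item \textbf{Space curves.} Formula \eqref{eq:f} makes sense for any number of coordinates. It would be interesting to find the knot types of the maximally inflected curves in $\PP^3$ that arise from words in four letters.
\end{enumerate}

\end{document}
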